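\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{The Saito--Kurokawa lifting and Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of odd squarefree conductor $Np$, with $p$ prime and $N>1$. Longo and Nicole proved that the weight derivatives of certain normalized Fourier coefficients of the Saito--Kurokawa lift of its Hida family are $p$-adic logarithms of points of $E$ over imaginary quadratic fields. Their proof rests on a theorem of Darmon and Tornar\'ia, and through it on the rationality of Darmon points over genus fields. We give a direct proof that uses neither result. A ternary theta series expresses the coefficient as a finite sum of $p$-adic integrals, and the derivative of each integral is the trace of the logarithm of a Heegner point.
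\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of a Saito--Kurokawa lift are built from those of a form of half-integral weight, and hence from square roots of central $L$-values. When a root number forces such a coefficient to vanish, one can move the form in a $p$-adic family and differentiate. Longo and Nicole \cite{LN} showed that, for the newform of an elliptic curve, the derivative is the logarithm of a global point. We give a short proof of their theorem, in which this point appears directly as a Heegner point.

We begin with the setting of \cite{LN}. Let $N>1$ be odd and squarefree, let $p\nmid N$ be an odd prime, and fix an isomorphism $\C\simeq\C_p$. Let $E/\Q$ be an elliptic curve of conductor $Np$, with newform $f=\sum a_nq^n$ and Atkin--Lehner signs $w_\ell=-a_\ell$ for $\ell\mid Np$. Let $\sum a_n(k)q^n$ be the Hida family through $f$. We always write
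\[
k=2+2s,\qquad s\in U,
\]
where $U$ is a disc around $0$ in $\Z_p$, which we shrink when necessary. A positive integer $s=m\in U$ divisible by $p-1$ is called \emph{classical}, as is the corresponding $k$. Such integers are dense in $U$.

At a classical weight the family is the $p$-stabilization of a newform $f_k^\sharp=\sum a_n^\sharp(k)q^n$ of level $N$. Let $\theta_k=\sum c_n(k)q^n$ be the corresponding newform in Kohnen's plus space $S^+_{(k+1)/2}(4N)$, and let $\theta_2=\sum c_n(2)q^n\in S^+_{3/2}(4Np)$ correspond to $f$. Let $T$ be a positive definite half-integral $2\times2$ matrix of content $c(T)$. The $T$-th coefficient of the Saito--Kurokawa lift of level $Np$ of $f_k^\sharp$, or of $f$ if $k=2$, is
\begin{equation}\label{maass}
A_T^{(p)}(k)=\sum_{d\mid c(T),\ (d,Np)=1}d^{k/2}\,c_{\det(2T)/d^2}(k);
\end{equation}
see \cite[\S3.4]{Ib}.

Write $-\det(2T)=\gd_T\gf_T^2$ with $\gd_T$ a fundamental discriminant, so that $c(T)\mid\gf_T$. Put $K_T=\Q(\sqrt{\gd_T})$ and $\chi_\gd=\left(\frac{\gd}{\cdot}\right)$. Suppose that $\chi_{\gd_T}(\ell)=w_\ell$ for all primes $\ell\mid N$. Then $T$ has \emph{type I} if $\chi_{\gd_T}(p)=w_p$, and \emph{type II} if $\chi_{\gd_T}(p)=-w_p$. As in \cite[\S3]{LN}, fix a primitive $T_0$ of type I with $p\nmid\gf_{T_0}$ and $A^{(p)}_{T_0}(2)\ne0$. For classical $k$ set
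\[
\widetilde A_T(k)=\frac{e_{\gd_T}(k)\,A_T^{(p)}(k)}{e_{\gd_{T_0}}(k)\,A_{T_0}^{(p)}(k)},
\qquad e_\gd(k)=1-\chi_\gd(p)\frac{p^{k/2-1}}{a_p(k)}.
\]
Finally, with $\mu$ the M\"obius function, define the integer
\begin{equation}\label{nT}
n_T=\sum_{\substack{d\mid c(T),\ e\mid \gf_T/d\\ (de,Np)=1}}d\,\mu(e)\chi_{\gd_T}(e)\,a_{\gf_T/de}.
\end{equation}
It equals $1$ when $\gf_T=1$.

Let $\log_E:E(\C_p)\otimes\Q\to\C_p$ be the logarithm defined by Tate's uniformization, and let $E(K_T)^-$ be the subgroup of $E(K_T)$ on which conjugation acts by $-1$. The twisted Andrianov $L$-function of the lift of $f$ is
\begin{equation}\label{andrianov}
L(\SK(f),\chi,z)=L(\chi,z)\,L(\chi,z-1)\,L(f,\chi,z).
\end{equation}

\begin{thm}[Longo--Nicole]\label{main}
Let $T$ have type II. There is a point $Q_T\in E(K_T)^-\otimes\Q$ such that
\begin{equation}\label{main-a}
\frac{\partial}{\partial k}\widetilde A_T(k)\Big|_{k=2}=\log_E(Q_T),
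\end{equation}
and
\begin{equation}\label{main-b}
Q_T\ne0\iff n_T\ne0\ \text{ and }\ L'(\SK(f),\chi_{\gd_T},1)\ne0 .
\end{equation}
\end{thm}

The left side of \eqref{main-a} means the $p$-adic limit of $\widetilde A_T(k)/(k-2)$ along classical weights. When $p\nmid\gf_T$ we also prove that $\widetilde A_T$ extends to an analytic function vanishing at $k=2$, so the limit is an ordinary derivative.

Theorem \ref{main} contains \cite[Theorem 4.5]{LN}, which assumes $n_T\neq0$. The summary of that result in \cite[Theorem 1.1]{LN} asserts the nonvanishing criterion for every primitive $T$, without this assumption. In that form the criterion is false, as Remark \ref{counter} shows.

Longo and Nicole deduce their theorem from its analogue in half-integral weight, due to Darmon and Tornar\'ia \cite{DT}. That result combines a Gross--Kohnen--Zagier formula for Darmon points with the rationality theorem of Bertolini and Darmon \cite{BD09}. The rationality theorem is proved by factoring a $p$-adic $L$-function of a real quadratic field and applying the formula of \cite{BD07} for the second derivative of the Mazur--Kitagawa $p$-adic $L$-function.

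We use none of these results, and work on one definite quaternion algebra throughout. Section \ref{sec2} recalls the Hida family on this algebra and its theta lifting. Section \ref{sec3} shows that $\widetilde A_T$ is a ratio of two toric periods of the family. This relation is linear, so we need no $L$-values in higher weight and extract no square roots. Section \ref{sec4} differentiates the period term by term. The derivative and the expected logarithm differ by a form of level $N$ with the Hecke eigenvalues of $f$, and such a form is zero because $f$ is new at $p$.

The main results we quote are the existence of the Hida family, the modularity of theta series, the $p$-adic uniformization of Shimura curves, and theorems on complex $L$-values in weight two. None of them concerns a derivative in the weight.

The closest earlier work is \cite{BD07}. We take from it the use of an auxiliary genus character and of toric periods of a quaternionic Hida family. The formula of Proposition \ref{key} is also, in substance, due to Bertolini and Darmon; see \cite{Mok,Is,HM} for generalizations. Their comparison takes place on the whole $p$-adic upper half plane and involves $a_p'(2)$. Our proof stays above a single vertex of the tree, where no $\mathcal L$-invariant appears. The theta series go back to Gross \cite{Gr} and, in twisted form, to Mao, Rodriguez-Villegas and Tornar\'ia \cite{MRT}. Beneish, Darmon, Gehrmann and Roset \cite{BDGR} relate Heegner points to the derivative of a different family of ternary theta series, in order to reprove the Gross--Kohnen--Zagier theorem.

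\section{The quaternionic Hida family and its theta lifting}\label{sec2}

In this section we recall two constructions on a definite quaternion algebra and combine them to produce the forms $\theta_k$.

Fix a prime $r\mid N$. Let $B$ be the quaternion algebra over $\Q$ ramified at $r$ and $\infty$, and let $R\subset B$ be an Eichler order of level $N/r$. Identify $R_p$ with $M_2(\Z_p)$. A hat denotes the tensor product with $\widehat\Z$. For a prime $\ell\nmid Np$, the operator $T_\ell$ acts on functions of $g\in\hB^\times$ by summing over the translates $g\gamma$. Here $\gamma$ runs over the elements of $R_\ell$ with reduced norm in $\ell\Z_\ell^\times$, modulo $R_\ell^\times$ on the right.

\begin{lem}\label{new}
If $\delta:B^\times\backslash\hB^\times/\hR^\times\to\C_p$ satisfies $T_\ell\delta=a_\ell\delta$ for all $\ell\nmid Np$, then $\delta=0$.
\end{lem}

\begin{proof}
By the Jacquet--Langlands correspondence, the systems of eigenvalues in this space are $(\ell+1)_\ell$ and those of certain newforms of level dividing $N$. Since $f$ is a cuspidal newform of level $Np$, strong multiplicity one excludes $(a_\ell)_\ell$.
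\end{proof}

Let $R_0\subset R$ be the suborder that is upper triangular modulo $p$. On $B^\times\backslash\hB^\times/\hR_0^\times$ there is a nonzero $\Q$-valued function $\phi$ with eigenvalues $a_\ell$. It is unique up to a rational factor, which we fix in Theorem \ref{CD}. Viewed as a harmonic cocycle, $\phi$ defines bounded $\Q$-valued measures $\nu_g$ on $\PP^1(\Q_p)$ of total mass zero, by
\[
\nu_g\bigl(\gamma(\PP^1(\Q_p)\smallsetminus\Z_p)\bigr)=a_p^{\ord_p\det\gamma}\,\phi(g\gamma),
\qquad\gamma\in\GL_2(\Q_p).
\]

Let $X$ be the set of primitive column vectors $v=(v_1,v_2)\in\Z_p^2$, mapped to $\PP^1(\Q_p)$ by $v\mapsto v_1/v_2$. Let $\langle\cdot\rangle$ be the projection $\Z_p^\times\to1+p\Z_p$. For classical $m$ we have $\langle a\rangle^m=a^m$.

\begin{thm}[Hida]\label{hida}
For $s\in U$ and $g\in B^\times\backslash\hB^\times$ there is a functional $h\mapsto\int_Xh\,d\nu_{s,g}$, defined on the continuous $h:X\to\C_p$ with $h(av)=\langle a\rangle^{2s}h(v)$ for $a\in\Z_p^\times$, such that the following hold.
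\begin{enumerate}
\item[(a)] For each $g$, the functional $\nu_{s,g}$ is a finite linear combination of fixed bounded measures on $X$, with coefficients analytic in $s$. Moreover $\nu_{0,g}=\nu_g$.
\item[(b)] $\int_Xh(u_pv)\,d\nu_{s,gu}=\langle\det u_p\rangle^s\int_Xh\,d\nu_{s,g}$ for $u\in\hR^\times$.
\item[(c)] $T_\ell\nu_s=\langle\ell\rangle^{-s}a_\ell(k)\,\nu_s$ for $\ell\nmid Np$.
\item[(d)] For $\gamma\in M_2(\Z_p)$ of determinant $p$,
\[
a_p(k)\int_{X\cap\gamma X}h\,d\nu_{s,g}=\int_{X\cap\gamma^{-1}X}h(\gamma v)\,d\nu_{s,g\gamma}.
\]
\end{enumerate}
\end{thm}

This is the existence of the Hida family through $\phi$ in its measure-valued form; see \cite[Theorem 2.5]{BD07} and \cite[Theorem 3.22]{Is}. We have multiplied that family by $\langle\det(g_p)\,|\nrd g|\rangle^s$, with $|\cdot|$ the adelic absolute value, to make its central character trivial. Property (d) is the eigenvalue equation at $p$, restricted to one of the $p+1$ sets $X\cap\gamma X$ that partition $X$.

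Let $B^0\subset B$ be the space of elements of trace zero. A \emph{form of degree $m$} is a function $\varphi(g,x)$ on $(\hB^\times/\hR^\times)\times B^0$ that is a harmonic homogeneous polynomial of degree $m$ in $x$ and satisfies $\varphi(bg,bxb^{-1})=\varphi(g,x)$ for $b\in B^\times$. Put $\widehat L=\{y-\bar y:y\in\hR\}$. Let $\Delta>1$ be a fundamental discriminant prime to $2N$, and regard $\chi_\Delta$ also as an idele class character. The next result is the case of base field $\Q$ of \cite[\S\S3--4]{ST1} and \cite[\S\S4--5]{ST2}.

\begin{thm}[Sirolli--Tornar\'ia]\label{theta}
There is a function $\omega:\hB^0\to\{0,\pm1\}$, supported on $\{x\in\widehat L:\Delta\mid x^2\}$, with the following properties.
\begin{enumerate}
\item[(a)] For $x\in\widehat L$, the value $\omega(x)$ depends only on the components of $x$ at the primes dividing $\Delta$. It is nonzero if $x^2/\Delta$ is a unit at these primes. For $u\in\hR^\times$ we have $\omega(u^{-1}xu)=\chi_\Delta(\nrd u)\,\omega(x)$.
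\item[(b)] For a form $\varphi$ of even degree $m>0$, the sum over $B^\times$-orbits
\[
\Theta(\varphi)=\sum_{(g,x)}\frac{\chi_\Delta(\nrd g)\,\omega(g^{-1}xg)}{\#\Stab(g,x)}\,\varphi(g,x)\,q^{-x^2/\Delta}
\]
lies in $S^+_{m+3/2}(4N)$, and $T_{\ell^2}\Theta(\varphi)=\ell^m\Theta(T_\ell\varphi)$ for $\ell\nmid2Np\Delta$.
\end{enumerate}
\end{thm}

To $y\in M_2(\Q_p)$ of trace zero attach the binary quadratic form $F_y(v)=\det(v,yv)$. Its discriminant is $4y^2$, and
\begin{equation}\label{equiv}
F_{\gamma y\gamma^{-1}}(\gamma v)=\det(\gamma)\,F_y(v),\qquad\gamma\in\GL_2(\Q_p).
\end{equation}
For $\ell\mid N$, let $\varpi_\ell\in R_\ell$ be an element of reduced norm $\ell$ that normalizes $R_\ell$.

\begin{cor}\label{lift}
For classical $m$, the function
\[
\varphi_m(g,x)=\int_XF_{g_p^{-1}xg_p}(v)^m\,d\nu_{m,g}
\]
is a form of degree $m$, and $\Theta(\varphi_m)$ is a multiple of $\theta_k$. Right translation by $\varpi_\ell$ multiplies $\varphi_m$ by $w_\ell$ if $\ell\mid N/r$, and by $-w_r$ if $\ell=r$.
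\end{cor}

\begin{proof}
The linear form $y\mapsto F_y(v)$ is the trace pairing with a nilpotent matrix, so its powers are harmonic. Equivariance under $B^\times$ is clear. Invariance under $\hR^\times$ follows from \eqref{equiv} and Theorem \ref{hida}(b).

By Theorem \ref{hida}(c) we have $\ell^mT_\ell\varphi_m=a_\ell(k)\varphi_m$. Thus $\Theta(\varphi_m)$ lies in the $a_\ell(k)$-eigenspace of $T_{\ell^2}$ for almost all $\ell$. By Kohnen's multiplicity one theorem \cite[Theorem 2]{Ko82}, it is a multiple of $\theta_k$.

Likewise $\varphi_m$ is a multiple of the Jacquet--Langlands transfer of $f_k^\sharp$. The transfer preserves the Atkin--Lehner sign at $\ell\mid N/r$ and reverses it at $r$. The sign of $f_k^\sharp$ at $\ell$ is $-\langle\ell\rangle^{-m}a_\ell(k)$, which equals $w_\ell$ by continuity once $U$ is small.
\end{proof}

\section{Fourier coefficients and toric periods}\label{sec3}

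In this section we write $\widetilde A_T$ as a ratio of toric periods. Fix $T$ of type II, and abbreviate $\gd_0=\gd_{T_0}$ and $\gd_1=\gd_T$.

We first pass to fundamental discriminants. The Hecke relations \cite[(11)]{Ko85} state that, for a fundamental discriminant $\gd<0$,
\[
c_{|\gd|n^2}(k)=c_{|\gd|}(k)\sum_{e\mid n,\ (e,N)=1}\mu(e)\chi_\gd(e)\,e^m\,a^\sharp_{n/e}(k).
\]
Let $n_T(s)$ be the analytic function obtained from \eqref{nT} on replacing $a_{\gf_T/de}$ by $\langle de\rangle^sa_{\gf_T/de}(k)$, so that $n_T(0)=n_T$. We have $a_n^\sharp(k)\equiv a_n(k)\bmod p^m$, with equality if $p\nmid n$. Substituting in \eqref{maass} gives
\begin{equation}\label{factor}
A_T^{(p)}(k)=\bigl(n_T(m)+O(p^m)\bigr)\,c_{|\gd_T|}(k),
\end{equation}
with no error term if $p\nmid\gf_T$. The same formula holds for $T_0$.

The Hecke relations in level $Np$ give $A_{T_0}^{(p)}(2)=n_{T_0}c_{|\gd_0|}(2)$, so both factors are nonzero. Since $T_0$ has type I, $|c_{|\gd_0|}(2)|^2$ is a positive multiple of $L(f,\chi_{\gd_0},1)$ by \cite[Corollary 1]{Ko85}. Hence
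\begin{equation}\label{T0}
n_{T_0}\ne0,\qquad L(f,\chi_{\gd_0},1)\ne0 .
\end{equation}

Next we choose $\Delta$. For a fundamental discriminant $D$ prime to $Np$, the root number of $f\otimes\chi_D$ is $-\sgn(D)\prod_{\ell\mid Np}w_\ell\chi_D(\ell)$. In particular $L(f,\chi_{\gd_1},1)=0$. By \cite[Theorem B]{FH}, any finite set of local conditions on $\chi_D$ that is compatible with root number $+1$ is met by infinitely many twists with nonzero central value. We may therefore fix $\Delta>1$, prime to $2Np\gd_0\gd_1$, such that
\begin{equation}\label{Delta}
\chi_\Delta(r)=-w_r,\qquad\chi_\Delta(\ell)=w_\ell\ \text{ for }\ell\mid Np/r,\qquad L(f,\chi_\Delta,1)\ne0 .
\end{equation}

For $\gd\in\{\gd_0,\gd_1\}$ let $K=\Q(\sqrt{\gd\Delta})$. This field has discriminant $\gd\Delta$ and units $\pm1$. The prime $r$ is inert in $K$, and the primes dividing $N/r$ split. The prime $p$ splits if $\gd=\gd_0$ and is inert if $\gd=\gd_1$. The genus character $\psi=\chi_\Delta\circ\mathrm N_{K/\Q}$ is a character of the class group $K^\times\backslash\widehat K^\times/\widehat\OO_K^\times$, and
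\begin{equation}\label{genus}
L(f/K,\psi,z)=L(f,\chi_\gd,z)\,L(f,\chi_\Delta,z).
\end{equation}
All sums over $t$ below run over this class group.

Embed $K$ in $B$ and put $x_\gd=\sqrt{\gd\Delta}\in B^0$. The condition $g^{-1}x_\gd g\in\widehat L$ is equivalent to $\OO_K\subset g\hR g^{-1}$. By Eichler's theory of optimal embeddings \cite[Chapter 30]{Vo}, it has a solution $g_\gd$, and the elements
\begin{equation}\label{eichler}
t\,g_\gd\prod_{\ell\mid M}\varpi_\ell\qquad(t\text{ in the class group},\ M\mid N)
\end{equation}
represent each solution in $K^\times\backslash\hB^\times/\hR^\times$ exactly once.

Write $F_\gd$ for the form $F_y$ with $y=(g_\gd^{-1}x_\gd g_\gd)_p$. It has coefficients in $\Z_p$ and unit discriminant, and it is unchanged when $g_\gd$ is replaced by $tg_\gd$. The form $F_{\gd_1}$ is anisotropic modulo $p$, so it takes unit values on $X$. For $\gd_0$ we multiply $g_{\gd_0}$ on the right by an element of $\GL_2(\Z_p)$ to make $y$ diagonal. Then $F_{\gd_0}$ is a unit multiple of $v_1v_2$. Define the toric period
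\[
I_\gd(s)=\sum_t\psi(t)\int_{\{v\in X\,:\,p\,\nmid\, F_\gd(v)\}}\langle F_\gd(v)\rangle^s\,d\nu_{s,tg_\gd}.
\]
It is well defined by \eqref{equiv} and Theorem \ref{hida}(b), and analytic by Theorem \ref{hida}(a).

\begin{prop}\label{ratio}
The number $I_{\gd_0}(0)$ is rational and nonzero. There is a sign $\varepsilon$ such that, for all classical $m$ near $0$, the quotient $\widetilde A_T(k)$ is defined and
\[
\widetilde A_T(k)=\varepsilon\,\frac{n_T(m)+O(p^m)}{n_{T_0}(m)}\cdot\frac{I_{\gd_1}(m)}{I_{\gd_0}(m)}.
\]
If $p\nmid\gf_T$ the error term is absent, so $\widetilde A_T$ extends analytically to a neighborhood of $k=2$.
\end{prop}

\begin{proof}
For $m$ classical or zero, put
\[
W_\gd=\sum_t\psi(t)\int_XF_\gd^m\,d\nu_{m,tg_\gd},\qquad \eta=\frac{w_p\,p^m}{a_p(k)}.
\]
Note that $e_{\gd_0}(k)=1-\eta$ and $e_{\gd_1}(k)=1+\eta$.

\emph{The Fourier coefficient.} Let $m$ be classical. All $x\in B^0$ with $x^2=\gd\Delta$ are conjugate to $x_\gd$. So the $|\gd|$-th coefficient of $\Theta(\varphi_m)$ is a sum over the pairs $(g,x_\gd)$ with $g$ as in \eqref{eichler}, each with stabilizer $\pm1$. By Corollary \ref{lift} and \eqref{Delta}, translation by $\varpi_\ell$ multiplies both $\varphi_m$ and $\chi_\Delta(\nrd g)$ by $\chi_\Delta(\ell)$. It does not change $\omega(g^{-1}x_\gd g)$. Hence every $M\mid N$ makes the same contribution $\frac12\varepsilon_\gd W_\gd$, where
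\[
\varepsilon_\gd=\chi_\Delta(\nrd g_\gd)\,\omega(g_\gd^{-1}x_\gd g_\gd)=\pm1 .
\]
Since $\Theta(\varphi_m)$ is a multiple of $\theta_k$, there is $\lambda_m\in\C_p$ such that
\begin{equation}\label{linear}
W_\gd=\varepsilon_\gd\,\lambda_m\,c_{|\gd|}(k)\qquad(\gd=\gd_0,\gd_1).
\end{equation}

\emph{The Euler factor.} We claim that
\begin{equation}\label{euler}
(1+\eta)\,I_\gd(m)=e_\gd(k)\,W_\gd .
\end{equation}
For $\gd_1$ this holds because $I_{\gd_1}(m)=W_{\gd_1}$. For $\gd_0$ write $W=W_{\gd_0}$, and let $V_i$ be the contribution to $W$ of the set $X_i=\{v\in X:p\mid v_i\}$. Then $I_{\gd_0}(m)=W-V_1-V_2$.

Take $\gamma=\operatorname{diag}(p,1)$. We have $X\cap\gamma X=X_1$ and $X\cap\gamma^{-1}X=X\smallsetminus X_2$, and $F_{\gd_0}(\gamma v)=pF_{\gd_0}(v)$. Also $g_{\gd_0}\gamma=t'g_{\gd_0}$ for some $t'\in K_p^\times$ of norm $p$, and $\psi(t')=\chi_\Delta(p)=w_p$. Theorem \ref{hida}(d), applied to $\gamma$ and in the same way to $\operatorname{diag}(1,p)$, gives
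\begin{equation}\label{discs}
V_1=\eta\,(W-V_2),\qquad V_2=\eta\,(W-V_1).
\end{equation}
Their sum is $W-I_{\gd_0}(m)=\eta\,(W+I_{\gd_0}(m))$, which is \eqref{euler}.

\emph{The denominator.} At $m=0$ we have $\eta=-1$, and $W=0$ because each $\nu_g$ has total mass zero. So \eqref{discs} gives $V_1=V_2$, and
\[
I_{\gd_0}(0)=-2V_2=-2\sum_t\psi(t)\,\phi(tg_{\gd_0})\in\Q .
\]
The order $g_{\gd_0}\hR_0g_{\gd_0}^{-1}$ contains $\OO_K$. By Gross's formula \cite[Theorem 1.2]{CST}, the square of the last sum is therefore a nonzero multiple of $L(f/K,\psi,1)$. This value is nonzero by \eqref{T0}, \eqref{Delta} and \eqref{genus}.

It follows that $I_{\gd_0}(m)\neq0$ for classical $m$ near $0$. Then \eqref{linear} and \eqref{euler} show that $\lambda_mc_{|\gd_0|}(k)\ne0$ and
\[
\frac{e_{\gd_1}(k)\,c_{|\gd_1|}(k)}{e_{\gd_0}(k)\,c_{|\gd_0|}(k)}=\varepsilon_{\gd_0}\varepsilon_{\gd_1}\frac{I_{\gd_1}(m)}{I_{\gd_0}(m)}.
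\]
The proposition now follows from \eqref{factor} and \eqref{T0}.
\end{proof}

\section{Heegner points on $E$}\label{sec4}

It remains to differentiate $I_{\gd_1}$. We first differentiate a single integral, and then sum over the class group.

\subsection{Local points from the Shimura curve}

Let $\mathcal S/\Q$ be the Shimura curve of discriminant $rp$ and level $N/r$. Let $\pi:\mathcal S\to E$ be a nonconstant morphism over $\Q$ that sends the Hodge class to a torsion point. Put $\mathcal H_p=\C_p\smallsetminus\Q_p$, and let $G^+\subset\GL_2(\Q_p)$ consist of the matrices whose determinant has even valuation. The \v Cerednik--Drinfeld theorem \cite{BC} gives a Hecke-equivariant uniformization
\[
\mathcal S(\C_p)=B^\times\backslash\bigl(\mathcal H_p\times\hB^\times/G^+\hR^\times\bigr),
\]
defined over the unramified quadratic extension $\Q_{p^2}$ of $\Q_p$.

Let $\Omega$ be the set of $\tau\in\Z_{p^2}$ whose reduction is not in $\mathbb F_p$. It is stable under $\GL_2(\Z_p)$. For $g\in B^\times\backslash\hB^\times$ and $\tau\in\Omega$ put
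\[
P(g,\tau)=\pi[g_p\tau,g]\in E(\Q_{p^2})\otimes\Q .
\]
By construction, for $u\in\hR^\times$ and $\ell\nmid Np$,
\begin{equation}\label{Pequiv}
P(gu,\tau)=P(g,u_p\tau),\qquad T_\ell P(\cdot,\tau)=a_\ell P(\cdot,\tau).
\end{equation}
We use two standard properties of this parametrization. For the first see \cite[Chapters 5--6]{Da}, and for the second see \cite[Theorem 5.3]{BD98}.

\begin{thm}[Manin--Drinfeld, Drinfeld, Shimura]\label{CD}\
\begin{enumerate}
\item[(a)] For a suitable rational scaling of $\phi$, and for all $g$ and all $\tau,\tau'\in\Omega$,
\[
\log_EP(g,\tau)-\log_EP(g,\tau')=\int_{\PP^1(\Q_p)}\log\frac{\xi-\tau}{\xi-\tau'}\,d\nu_g(\xi).
\]
\item[(b)] Let $K\subset B$ be a quadratic field of discriminant prime to $N$ in which $p$ is inert. Suppose that $\OO_K\subset g\hR g^{-1}$ and that $K^\times$ fixes $g_p\tau$. Then $[g_p\tau,g]$ is a CM point of conductor one, defined over the Hilbert class field of $K$. Its conjugate under the Artin symbol of $t\in\widehat K^\times$ is $[g_p\tau,t^{\pm1}g]$, where the sign depends only on conventions.
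\end{enumerate}
\end{thm}

The fraction in (a) is a unit, so no branch of the logarithm has to be chosen. For $\tau\in\Omega$ put $N_\tau(v)=\mathrm N_{\Q_{p^2}/\Q_p}(v_1-\tau v_2)$, which is a unit for $v\in X$. Write $\Tr$ for the trace from $\Q_{p^2}$ to $\Q_p$.

\begin{prop}\label{key}
For all $g$ and all $\tau\in\Omega$,
\[
\int_X\langle N_\tau\rangle^s\,d\nu_{s,g}=s\,\Tr\log_EP(g,\tau)+O(s^2).
\]
\end{prop}

\begin{proof}
The integral is analytic in $s$, and it vanishes at $s=0$ because $\nu_g$ has total mass zero. Let $J(g,\tau)$ be its derivative there. If the integral is multiplied by an analytic function $c(s)$, then $J$ is multiplied by $c(0)$. For $u\in\hR^\times$, the form $N_{u_p\tau}(u_pv)$ is a constant unit multiple of $N_\tau(v)$. Hence Theorem \ref{hida}(b) and (c) give
\begin{equation}\label{Jequiv}
J(gu,\tau)=J(g,u_p\tau),\qquad T_\ell J(\cdot,\tau)=a_\ell J(\cdot,\tau).
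\end{equation}

Uniformly on $X$ we have $\langle N_\tau\rangle^s-\langle N_{\tau'}\rangle^s=s\log(N_\tau/N_{\tau'})+O(s^2)$, and $N_\tau/N_{\tau'}$ is a function on $\PP^1(\Q_p)$. By Theorems \ref{hida}(a) and \ref{CD}(a),
\[
J(g,\tau)-J(g,\tau')=\int\log\frac{N_\tau}{N_{\tau'}}\,d\nu_g=\Tr\log_EP(g,\tau)-\Tr\log_EP(g,\tau').
\]
So $\delta(g)=J(g,\tau)-\Tr\log_EP(g,\tau)$ does not depend on $\tau$. By \eqref{Pequiv} and \eqref{Jequiv}, the function $\delta$ is then right $\hR^\times$-invariant and satisfies $T_\ell\delta=a_\ell\delta$. Lemma \ref{new} gives $\delta=0$.
\end{proof}

\subsection{Global points from the Saito--Kurokawa lifting}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\Q(\sqrt{\gd_1\Delta})$ and $g=g_{\gd_1}$. Since $F_{\gd_1}$ is anisotropic modulo $p$, it is a unit multiple of $N_\tau$ for some $\tau\in\Omega$. The equation $F_{\gd_1}(\tau,1)=0$ says that $K^\times$ fixes $g_p\tau$. By Theorem \ref{CD}(b),
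\[
P=\sum_t\psi(t)\,P(tg,\tau)
\]
is the Heegner point attached to $(K,\psi)$.

The character $\psi$ cuts out $\Q(\sqrt{\gd_1},\sqrt\Delta)$. Therefore $P$ lies in
\[
\bigl(E(K_T)^-\otimes\Q\bigr)\oplus\bigl(E(\Q(\sqrt\Delta))^-\otimes\Q\bigr).
\]
Since $L(f,\chi_\Delta,1)\ne0$, the second summand is zero by Kolyvagin's theorem (see \cite[Chapter 3]{Da}). Thus $P\in E(K_T)^-\otimes\Q$.

The Frobenius automorphism $\sigma$ of $\Q_{p^2}$ then acts on $P$ by $\chi_{\gd_1}(p)=a_p$. Tate's uniformization is defined over $\Q_p$ if $a_p=1$, and is twisted by the unramified quadratic character if $a_p=-1$. In both cases $\sigma\circ\log_E=a_p\log_E\circ\,\sigma$, so $\log_EP\in\Q_p$. Summing Proposition \ref{key} over the class group gives
\[
I_{\gd_1}(s)=2s\log_EP+O(s^2).
\]
We have $k-2=2m$, and $p^m\to0$ as $m\to0$ through classical values. So Proposition \ref{ratio} proves \eqref{main-a} with
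\[
Q_T=\frac{\varepsilon\,n_T}{n_{T_0}\,I_{\gd_0}(0)}\,P\ \in\ E(K_T)^-\otimes\Q .
\]

By the Gross--Zagier formula on $\mathcal S$ \cite[Theorem 1.5 and Special case 1]{CST}, the N\'eron--Tate height of $P$ is a nonzero multiple of
\[
L'(f/K,\psi,1)=L'(f,\chi_{\gd_1},1)\,L(f,\chi_\Delta,1).
\]
Hence $P\ne0$ if and only if $L'(f,\chi_{\gd_1},1)\ne0$. Finally, \eqref{andrianov} gives
\[
L'(\SK(f),\chi_{\gd_1},1)=L(\chi_{\gd_1},1)\,L(\chi_{\gd_1},0)\,L'(f,\chi_{\gd_1},1),
\]
and the first two factors are nonzero because $\chi_{\gd_1}$ is odd. This proves \eqref{main-b}.
\end{proof}

\begin{rmk}\label{counter}
The condition $n_T\ne0$ is needed even for primitive $T$. Take $N=3$, $p=5$ and the newform $f=q-q^2-q^3-q^4+q^5+\cdots$ of level $15$. The matrix $T=\operatorname{diag}(1,11)$ is primitive of type II, with $\gd_T=-11$ and $\gf_T=2$. We find
\[
n_T=a_2-\chi_{-11}(2)=0 .
\]
So the derivative in \eqref{main-a} vanishes. As $\log_E$ is injective on $E(\C_p)\otimes\Q$, the only possible $Q_T$ is $0$. However $L'(f,\chi_{-11},1)\ne0$. Indeed, the twist has root number $-1$ and conductor $1815$, and by Cremona's tables no elliptic curve of conductor less than $5077$ has analytic rank greater than $2$.
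\end{rmk}

\begin{rmk}
The sum defining $n_T$ in \cite{LN} also allows $p\mid e$. It agrees with \eqref{nT} when $p\nmid\gf_T$. When $p\mid\gf_T$ and $T$ has type II, that sum has the factor $a_p-\chi_{\gd_T}(p)=0$, so such $T$ are outside the scope of \cite[Theorem 4.5]{LN}. We omit the terms with $p\mid e$ because in weight $k$ they carry the factor $p^{k/2-1}$, which tends to $0$ along classical weights.
\end{rmk}

\begin{thebibliography}{BDGR}

\bibitem[BDGR]{BDGR} L. Beneish, H. Darmon, L. Gehrmann, M. Roset, \emph{The Gross--Kohnen--Zagier theorem via $p$-adic uniformization}, arXiv:2403.18688.

\bibitem[BD98]{BD98} M. Bertolini, H. Darmon, \emph{Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformisation}, Invent. Math. 131 (1998), 453--491.

\bibitem[BD07]{BD07} M. Bertolini, H. Darmon, \emph{Hida families and rational points on elliptic curves}, Invent. Math. 168 (2007), 371--431.

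\bibitem[BD09]{BD09} M. Bertolini, H. Darmon, \emph{The rationality of Stark--Heegner points over genus fields of real quadratic fields}, Ann. of Math. 170 (2009), 343--369.

\bibitem[BC]{BC} J.-F. Boutot, H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque 196--197 (1991), 45--158.

\bibitem[CST]{CST} L. Cai, J. Shu, Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014), 2523--2572.

\bibitem[Da]{Da} H. Darmon, \emph{Rational points on modular elliptic curves}, CBMS Regional Conf. Ser. in Math. 101, Amer. Math. Soc., 2004.

\bibitem[DT]{DT} H. Darmon, G. Tornar\'ia, \emph{Stark--Heegner points and the Shimura correspondence}, Compos. Math. 144 (2008), 1155--1175.

\bibitem[FH]{FH} S. Friedberg, J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995), 385--423.

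\bibitem[Gr]{Gr} B. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. 7 (1987), 115--187.

\bibitem[HM]{HM} V. Hern\'andez, S. Molina, \emph{Plectic points and Hida--Rankin $p$-adic $L$-functions}, arXiv:2202.12573.

\bibitem[Ib]{Ib} T. Ibukiyama, \emph{Saito--Kurokawa liftings of level $N$ and practical construction of Jacobi forms}, Kyoto J. Math. 52 (2012), 141--178.

\bibitem[Is]{Is} I. Ishikawa, \emph{Integrals on $p$-adic upper half planes and Hida families over totally real fields}, Osaka J. Math. 53 (2016), 1089--1124. Numbering as in arXiv:1409.8584.

\bibitem[Ko82]{Ko82} W. Kohnen, \emph{Newforms of half-integral weight}, J. Reine Angew. Math. 333 (1982), 32--72.

\bibitem[Ko85]{Ko85} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985), 237--268.

\bibitem[LN]{LN} M. Longo, M.-H. Nicole, \emph{The Saito--Kurokawa lifting and Darmon points}, arXiv:1201.3515.

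\bibitem[MRT]{MRT} Z. Mao, F. Rodriguez-Villegas, G. Tornar\'ia, \emph{Computation of central value of quadratic twists of modular $L$-functions}, in: Ranks of elliptic curves and random matrix theory, London Math. Soc. Lecture Note Ser. 341, 2007.

\bibitem[Mok]{Mok} C. P. Mok, \emph{Heegner points and $p$-adic $L$-functions for elliptic curves over certain totally real fields}, Comment. Math. Helv. 86 (2011), 867--945.

\bibitem[ST1]{ST1} N. Sirolli, G. Tornar\'ia, \emph{An explicit Waldspurger formula for Hilbert modular forms II}, arXiv:1812.11635.

\bibitem[ST2]{ST2} N. Sirolli, G. Tornar\'ia, \emph{Effective construction of Hilbert modular forms of half-integral weight}, Math. Z. 302 (2022); arXiv:2107.04483.

\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer, 2021.

\end{thebibliography}

\end{document}
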